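\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Persistent holes in the spectrum of a Ginibre matrix with diffusing entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X(t)$ be an $N\times N$ matrix of independent complex Ornstein--Uhlenbeck processes. We show that the \emph{hole probability}, that a disk of radius $R$ in the bulk contains no eigenvalue throughout $[0,T]$, has logarithm of order $-(R^4+TNR^2)$. This holds uniformly in $N$ and $T$, for all radii between a constant and the scale of the whole spectrum. The same estimate holds when the disk only lacks a fixed fraction of its eigenvalues. The main step is a one-sided local circular law, on the optimal scale, for every random matrix of given Fisher information relative to the Ginibre ensemble.
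\end{abstract}

\section{Introduction}

This paper concerns the eigenvalues of the $N\times N$ matrix
\[
X(t)=\big(e^{-t/2}B_{ij}(e^t)\big)_{i,j\le N},
\]
where the $B_{ij}$ are independent complex Brownian motions with $\E|B_{ij}(1)|^2=1$. The process is stationary and reversible. Its law $\gamma$ at a fixed time is the Ginibre ensemble, whose eigenvalues fill the disk of radius $\sqrt N$ with density $1/\pi$.

Rare events at a fixed time are well understood. A hole of radius $R$ has probability $e^{-(1/4+o(1))R^4}$ (Forrester \cite{Fo}), and other shapes are treated by Adhikari and Reddy \cite{AR} and Charlier \cite{Ch}. For deviations of the number of eigenvalues in a disk, see Jancovici, Lebowitz and Manificat \cite{JLM} and Fenzl and Lambert \cite{FL}.

Less is known about the evolution. In contrast to the Hermitian case, the eigenvalues obey no autonomous equation, since their speeds depend on the eigenvectors, and the determinantal structure is limited to a single time. Bourgade and Dubach \cite{BD} studied the diffusion of one eigenvalue, for which the natural unit of time is $1/N$. Bourgade, Cipolloni and Huang \cite{BCH} found the Gaussian space-time fluctuations of smooth linear statistics, which on a mesoscopic scale $R$ decorrelate in time $R^2/N$.

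We ask how unlikely it is that a hole stays open. Hough \cite{Ho} studied this question for other evolving planar point processes. The exponential rate of decay in time is zero for Poisson points performing Brownian motions, and of order $R^4$ for perturbed lattices. For the zeros of the planar Gaussian analytic function it lies between $e^{(1/3-o(1))R^2}$ and $e^{(1/2+o(1))R^2}$. Thus processes with similar hole probabilities at a fixed time can have very different rates. To our knowledge the rate for $X(t)$ has not been determined. The logarithmic Sobolev inequality and the fixed time estimate show that it is at least $cR^4$. We prove that the true order is larger by the factor $N/R^2$.

Fix $\kappa\in(0,1)$. Throughout, $D$ is the closed disk with center $z_0$ and radius $R$, where
\begin{equation}\label{bulk}
|z_0|+R\le(1-\kappa)\sqrt N ,
\end{equation}
and $n(X)$ is the number of eigenvalues of $X$ in $D$.

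\begin{theorem}\label{main}
Let $0\le\theta<1$. There are positive constants $c,C,R_*$, depending only on $\kappa$ and $\theta$, such that for all $N$, all $D$ satisfying \eqref{bulk} with $R\ge R_*$, and all $T>0$,
\begin{equation}\label{maineq}
e^{-C(R^4+TNR^2)}\le
\PP\big(n(X(t))\le\theta R^2\ \ \forall t\in[0,T]\big)
\le e^{-c(R^4+TNR^2)} .
\end{equation}
Moreover,
\begin{equation}\label{average}
\PP\Big(\frac1T\int_0^Tn(X(t))\,dt\le\theta R^2\Big)\le e^{-cTNR^2}.
\end{equation}
\end{theorem}

The hole probability is the case $\theta=0$. With time measured in units of $1/N$, its rate of decay is comparable to the area of the hole. None of the processes in \cite{Ho} behaves in this way.

The upper bounds come from a statement about arbitrary random matrices. For a real function $F$ on $\C^{N\times N}$, let $\nabla F$ be the matrix $(\partial F/\partial\overline{X_{ij}})$, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. Call a real function $\psi$ in the Sobolev space $H^1(\gamma)$ a \emph{state} if $\int\psi^2d\gamma=1$. Write $\E_\psi$ for expectation under $\psi^2\gamma$, and set
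\[
\cE(\psi)=\int\|\nabla\psi\|^2\,d\gamma,\qquad
\Lambda=\Lambda(\psi)=1+\frac{\cE(\psi)}N .
\]
Up to a numerical factor, $\cE(\psi)$ is the Fisher information of $\psi^2\gamma$ relative to $\gamma$.

\begin{theorem}\label{local}
There is $C=C(\kappa)$ such that, for every state $\psi$ and every disk satisfying \eqref{bulk},
\[
\E_\psi\, n\ge R^2\Big(1-C\big(\Lambda/R^2\big)^{1/18}\Big).
\]
\end{theorem}

No independence or invariance is assumed. The next result shows that the threshold $\cE\asymp NR^2$ cannot be improved.

\begin{proposition}\label{trial}
If \eqref{bulk} holds and $R\ge R_*$, there is a state $\psi$ whose support is contained in the open set $\{n=0\}$, with $\cE(\psi)\le CNR^2$ and $\sup\psi^2\le e^{CR^4}$.
\end{proposition}

We do not identify the best constants in \eqref{maineq}, and we do not treat an excess of eigenvalues or disks at the edge of the spectrum.

Our proofs use Girko's Hermitization \cite{Gi} and the method of characteristics, as applied to non-Hermitian problems in \cite{CES,DHK}. Control of local spectral statistics by a Dirichlet form goes back, for Hermitian matrices, to Erd\H os, Schlein and Yau \cite{ESY}. The new ingredient is a deterministic differential inequality (Lemma \ref{key}), which carries a lower bound on the eigenvalue density across any number of scales with a summable loss.

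Section \ref{sec2} collects identities and states three estimates for the Hermitized determinant. Section \ref{sec3} proves Proposition \ref{trial} and derives Theorem \ref{main} from it and Theorem \ref{local}. Theorem \ref{local} is proved in Section \ref{sec4}, and the three estimates in Section \ref{sec5}.

\section{The Hermitized determinant}\label{sec2}

Constants $c,C$ depend at most on $\kappa$ and $\theta$. We write $\oint_{z,r}$ for the average over the circle with center $z$ and radius $r$.

\subsection{Integration by parts}

Put $\partial_{ij}=\partial/\partial X_{ij}$ and $\Delta=\sum\partial_{ij}\bar\partial_{ij}$. The generator of $X(t)$ is $\cL F=\Delta F-\re\tr(X^*\nabla F)$, and $\cE$ is its Dirichlet form. For a bounded matrix valued function $V$ with bounded derivatives, let
\[
\delta V=\tr(X^*V)-\sum_{i,j}\partial_{ij}V_{ij}.
\]
Then $\re\delta\nabla F=-\cL F$. For every state,
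\begin{equation}\label{ibp}
\E_\psi\delta V=2\int\psi\tr\big((\nabla\psi)^*V\big)d\gamma,
\qquad
|\E_\psi\delta V|\le2\big(N\Lambda\,\E_\psi\|V\|^2\big)^{1/2}.
\end{equation}

For $z\in\C$ and $\eta>0$ set
\begin{gather*}
Y=X-z,\qquad K=(Y^*Y+\eta^2)^{-1},\qquad H=(YY^*+\eta^2)^{-1},\\
L(z,\eta)=\log\det(Y^*Y+\eta^2),\qquad v=\eta\tr K=\eta\tr H .
\end{gather*}
We also allow $\eta=0$ in $L$. Since $1-YKY^*=\eta^2H$, for any matrix $E$ we have
\begin{equation}\label{levi}
\partial_\zeta\partial_{\bar\zeta}\big|_{\zeta=0}
\log\det\big((Y+\zeta E)^*(Y+\zeta E)+\eta^2\big)=\eta^2\tr(KE^*HE).
\end{equation}
In particular,
\[
\Delta L=v^2,\qquad \rho:=\partial_z\partial_{\bar z}L=\eta^2\tr(HK).
\]
The function $\rho/\pi$ is a smoothed density of eigenvalues. We shall also use
\[
\partial_\eta L=2v,\qquad\nabla L=YK,\qquad v\le N/\eta,\qquad
\|YK\|^2+\|\eta K\|^2=v/\eta .
\]
Let $g=\tr(YK)$. From $\Delta L=v^2$ and $\partial_{ij}K_{ij}=-(KY^*)_{ii}K_{jj}$ we get
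\begin{equation}\label{div}
\delta(YK)=N-\eta v-v^2+\bar zg,\qquad
\delta(\eta K)=(v+\eta)\bar g+\bar zv .
\end{equation}
Suppose $\eta<\eta'$, and mark the quantities at $\eta'$ by primes. The field $V=Y(K-K')=(\eta'^2-\eta^2)YKK'$ satisfies
\begin{equation}\label{diff}
\begin{gathered}
\delta V=v'^2+\eta'v'-v^2-\eta v+\bar z\tr V,\\
\|V\|\le\|YK\|,\qquad|\tr V|\le\|YK\|\sqrt{\eta'v'} .
\end{gathered}
\end{equation}

\subsection{Estimates for an arbitrary state}

The three lemmas below hold for every state $\psi$, and are proved in Section \ref{sec5}. We always write $\ell=\eta\sqrt N$. The first is a finite dimensional relative of the H\"older bounds under finite free Fisher information \cite{Vo,BM}.

\begin{lemma}\label{small}
For $|z|\le50\sqrt N$ and $\eta>0$,
\[
\E_\psi v^2\le CN\big(1+(\Lambda/\ell)^{2/3}\big),\qquad
\E_\psi\big(L(z,\eta)-L(z,0)\big)\le C\big(\ell+\Lambda^{1/3}\ell^{2/3}\big).
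\]
\end{lemma}

The function
\[
\Psi(v)=v(v+\eta)+\frac{|z|^2v}{v+\eta}
\]
increases from $0$ to $\infty$ on $[0,\infty)$. Let $v_*=v_*(z,\eta)$ solve $\Psi(v_*)=N$. This is the usual self-consistent equation of the circular law, see \cite{BYY}. For $|z|\le(1-\kappa)\sqrt N$ it gives
\begin{equation}\label{vstar}
\kappa N\le v_*(v_*+\eta)\le N,\qquad
c(\sqrt N+\eta)\le v_*+\eta\le\sqrt N+\eta .
\end{equation}

\begin{lemma}\label{law}
For $|z|\le(1-\kappa)\sqrt N$ and $\ell\ge\Lambda$,
\[
\E_\psi\Big(\frac v{v_*}-1\Big)^2\le\frac{C\Lambda}{\eta(\eta+\sqrt N)} .
\]
\end{lemma}

\begin{lemma}\label{macro}
Let $\eps>0$ be small enough, depending on $\kappa$. If $\Lambda\le\eps^{18}N$ and $|z|\le(1-\kappa)\sqrt N$, then $\E_\psi|\rho(z,\eps\sqrt N)-1|\le C\eps$.
\end{lemma}

We need two standard facts about $\gamma$. First, its eigenvalues are determinantal, with kernel the orthogonal projection $\Pi$ of $L^2(\pi^{-1}e^{-|z|^2}d^2z)$ onto polynomials of degree less than $N$. Hence their density is at most $1/\pi$, and $n$ is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues of $\Pi\mathbf 1_D\Pi$; see \cite{HKPV}.

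Second, let $w\ge0$ be invariant under unitary conjugation. By the partial Schur decomposition (see \cite{Fy}), the mean density of eigenvalues under $w\gamma$ at $\lambda$ is
\begin{equation}\label{schur}
c_N\int w\begin{pmatrix}\lambda&a^*\\0&X'\end{pmatrix}
|\det(X'-\lambda)|^2e^{-|\lambda|^2-|a|^2-\|X'\|^2}\,da\,dX' .
\end{equation}
Here $a\in\C^{N-1}$, $X'\in\C^{(N-1)\times(N-1)}$, and $c_N$ depends only on $N$.

\section{Hole probability for $X(t)$}\label{sec3}

\subsection{Proof of the lower bound in Theorem \ref{main}}

Take $\psi$ from Proposition \ref{trial}, and let $S_T$ be the semigroup of $X(t)$ killed on leaving $\{n=0\}$. Then $\psi$ is in the form domain of $S_T$. Positivity, the spectral theorem and Jensen's inequality give
\[
\PP\big(n(X(t))=0\ \forall t\le T\big)=\langle1,S_T1\rangle
\ge\frac{\langle\psi,S_T\psi\rangle}{\sup\psi^2}
\ge e^{-CR^4-T\cE(\psi)} .
\]
This is the lower bound in \eqref{maineq}, for every $\theta$.

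\begin{proof}[Proof of Proposition \ref{trial}]
As in \cite{Ho}, we detect the hole by Jensen's formula. Let $\lambda_i$ be the eigenvalues of $X$, and define
\[
J_{r,\eta}=\oint_{z_0,r}L(\cdot,\eta)-L(z_0,0)
\ \ge\ J_{r,0}=2\sum_i\log_+\frac r{|\lambda_i-z_0|}\ \ge\ 0 .
\]
Put
\[
\eta_1=\frac{R^2}{\sqrt N},\qquad G=J_{40R,\eta_1},\qquad
\alpha=30R^2,\qquad h=Z^{-1/2}e^{-\alpha G/2},
\]
where $Z=\int e^{-\alpha G}d\gamma$. Let $Q=\nabla L(z_0,0)=((X-z_0)^*)^{-1}$. The function $h$ is $|\det(X-z_0)|^\alpha$ times a smooth bounded function with bounded gradient. So $h$ is a state, and $\E_h\|Q\|^2<\infty$.

The density bound $1/\pi$ and Lemma \ref{small} with $\psi=1$ give $\int G\,d\gamma\le CR^2$. By Jensen's inequality, and because $h$ is a decreasing function of $G$,
\begin{equation}\label{Z}
Z\ge e^{-CR^4},\qquad\E_hG\le CR^2 .
\end{equation}

\emph{Step 1: the energy of $h$.} Set $W=\oint_{z_0,40R}\nabla L(\cdot,\eta_1)$ and $W'=\nabla L(z_0,\eta_1)$, so that $\nabla h=\frac\alpha2(Q-W)h$. Write
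\[
v_1=v(z_0,\eta_1),\qquad\xi=1+\big(\Lambda(h)/R^2\big)^{1/3},\qquad
\mu=\frac{R^2}N\,\E_h\|Q\|^2 .
\]
Lemma \ref{small} gives $\E_hv_1^2\le CN\xi^2$ and $\E_h(\|W\|^2+\|W'\|^2)\le CN\xi/R^2$. Use the identity in \eqref{ibp} for the field \eqref{diff}, with $z=z_0$ and $\eta'=\eta_1$. Since $\|YK\|\le\|Q\|$, we may let $\eta\downarrow0$, and we obtain
\[
\alpha\,\E_h\re\tr\big((Q-W)^*(Q-W')\big)
\le\E_h\big(v_1^2+\eta_1v_1+\sqrt N\,\|Q\|\sqrt{\eta_1v_1}\big).
\]
The real part of the trace is at least $\frac12\|Q\|^2-2\|W\|^2-2\|W'\|^2$. Thus $\mu\le C\xi^2+C\sqrt{\mu\xi}$, so $\mu\le C\xi^2$. Now $\cE(h)=\frac{\alpha^2}4\E_h\|Q-W\|^2$ yields $(\xi-1)^3\le C\xi^2$. Hence $\xi\le C$, and
\begin{equation}\label{energy}
\Lambda(h)\le CR^2,\qquad\E_h\|Q\|^2\le CN/R^2 .
\end{equation}

\emph{Step 2: eigenvalues near $z_0$ are rare.} We move one eigenvalue outward and use subharmonicity, a device familiar from Coulomb gases \cite{Th}. Let $p(r)$ be the average, over $|\lambda-z_0|=r$, of the mean eigenvalue density under $h^2\gamma$. In \eqref{schur} take $w=h^2$, fix $a$ and $X'$, and write $\lambda=z_0+\zeta$.

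Only the first diagonal entry of $YY^*$ depends on $\lambda$. Therefore
\[
\det(YY^*+\eta_1^2)=c_z\big(|\lambda-z|^2+\tau_z\big),
\]
with $c_z,\tau_z>0$ independent of $\lambda$. Suppose that $|\zeta|\le2R$, and replace $\zeta$ by any $\zeta'$ with $|\zeta'|=4|\zeta|$. For $|z-z_0|=40R$, the determinant above grows by a factor of at most $(48/38)^2<16/9$. The quantity $|\det(X-z_0)|^2$ grows by the factor $16$. So $w(\zeta)\le9^{-\alpha}w(\zeta')$.

The rest of the integrand in \eqref{schur} is $e^{-|\zeta|^2}$ times the squared modulus of an entire function of $\zeta$. The circular means of that squared modulus increase with the radius. Hence, for $r\le2R$,
\[
p(r)\le9^{-\alpha}e^{60R^2}p(4r)\le e^{-R^2}p(4r).
\]
Integrating against $4\pi r\log(2R/r)\,dr$ and using \eqref{Z}, we get
\[
\E_hJ_{2R,0}\le e^{-R^2}\E_hJ_{8R,0}\le CR^2e^{-R^2}.
\]

\emph{Step 3: the cutoff.} Put $\eta_2=c_1/(R\sqrt N)$. By Lemma \ref{small} and \eqref{energy},
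\[
\E_h(J_{2R,\eta_2}-J_{2R,0})\le Cc_1^{2/3}.
\]
Fix $c_1$ small and $R_*$ large, so that $\E_hJ_{2R,\eta_2}\le\frac14$. Let $\chi=\beta(J_{2R,\eta_2})$, where $0\le\beta\le1$ is smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty]$. Then $\E_h\chi^2\ge\frac12$. An eigenvalue in $D$ forces $J_{2R,\eta_2}\ge2\log2>1$, so the support of $\chi$ lies in $\{n=0\}$. Finally, Lemma \ref{small} with $\ell=c_1/R$ and \eqref{energy} give
\[
\E_h\|\nabla\chi\|^2\le C\,\E_h\|Q\|^2+C\oint_{z_0,2R}\frac{\E_hv(\cdot,\eta_2)}{\eta_2}
\le\frac{CN}{R^2}+\frac{CN}\ell\Big(1+\frac{R^{2/3}}{\ell^{1/3}}\Big)\le CNR^2 .
\]
The state $\psi=h\chi/(\E_h\chi^2)^{1/2}$ has the required support and energy, and $\psi^2\le2/Z\le e^{CR^4}$.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{main}}

Let $\theta'=(1+\theta)/2$. By Theorem \ref{local} there is $c_0>0$ such that, for $R\ge R_*$, every state with $\cE(\psi)\le c_0NR^2$ has $\E_\psi n\ge\theta'R^2$. Thus every state satisfies
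\[
\cE(\psi)+c_0N\,\E_\psi n\ge c_0\theta'NR^2 .
\]
By the Feynman--Kac formula, for every Borel set $\Omega$ of matrices,
\[
\E\Big[\mathbf 1_\Omega(X(0))\,e^{-c_0N\int_0^Tn(X(t))dt}\,\mathbf 1_\Omega(X(T))\Big]
\le\gamma(\Omega)\,e^{-c_0\theta'TNR^2}.
\]
Taking $\Omega$ to be the whole space gives \eqref{average}, with $c=c_0(\theta'-\theta)$. Taking $\Omega=\{n\le\theta R^2\}$ gives the upper bound in \eqref{maineq}, once we know that
\begin{equation}\label{static}
\gamma(n\le\theta R^2)\le e^{-cR^4}.
\end{equation}
Bounds of this kind are classical \cite{JLM,FL}. We include a proof because we need uniformity in $N$ and $z_0$.

Let $\mathcal S$ be the span of $e^{\bar z_0z}(z-z_0)^j$, $0\le j\le\theta'R^2$, in $L^2(\pi^{-1}e^{-|z|^2}d^2z)$. These functions are orthogonal on every circle about $z_0$. The tail bound for Gamma variables shows that a unit vector $F\in\mathcal S$ has mass at most $e^{-cR^2}$ outside $D$, and hence outside $\{|z|\le\sqrt N\}$.

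The monomials are orthogonal on circles about $0$, and those of degree at least $N$ have at least half of their mass in $\{|z|>\sqrt N\}$. So $F-\Pi F$ has squared norm at most $2e^{-cR^2}$. By the min-max principle, more than $\theta'R^2$ eigenvalues of $\Pi\mathbf 1_D\Pi$ exceed $1-Ce^{-cR^2}$. The Bernoulli representation now bounds the left side of \eqref{static} by $2^{R^2+1}(Ce^{-cR^2})^{(\theta'-\theta)R^2}$, which suffices. \qed

\section{Eigenvalue counts in an arbitrary state}\label{sec4}

\subsection{Proof of Theorem \ref{local}}

Lemma \ref{macro} controls $\rho$ on nearly macroscopic scales. We need its lower bound on much smaller ones.

\begin{claim}\label{claim}
Under the hypotheses of Lemma \ref{macro}, if $\Lambda\le\ell\le\eps N$, then
\[
\E_\psi\,\rho(z,\ell/\sqrt N)\ge1-C\eps-C(\Lambda/\ell)^{1/3}.
\]
\end{claim}

We first deduce the theorem. Put $\eps=(\Lambda/R^2)^{1/18}$. We may assume that $\eps$ is small, since otherwise there is nothing to prove. Let $\ell=\eps^2R^2$ and $\eta=\ell/\sqrt N$. As $R^2\le N$, the claim gives $\E_\psi\rho(z,\eta)\ge1-C\eps$ on $D$.

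Choose a smooth $0\le\phi\le1$, supported in $D$ and equal to $1$ on $\{|z-z_0|\le(1-\eps)R\}$, with $\int|\partial_z\partial_{\bar z}\phi|\le C/\eps$. Then
\[
n\ge\sum_i\phi(\lambda_i)
=\frac1\pi\int\phi\,\rho(\cdot,\eta)
-\frac1\pi\int\partial_z\partial_{\bar z}\phi\,\big(L(\cdot,\eta)-L(\cdot,0)\big).
\]
The difference $L(\cdot,\eta)-L(\cdot,0)$ is nonnegative, and its mean is at most $C\ell$ by Lemma \ref{small}. Hence
\[
\E_\psi n\ge(1-C\eps)R^2-C\ell/\eps\ge(1-C\eps)R^2 .
\]
This proves Theorem \ref{local}. \qed

\subsection{Proof of Claim \ref{claim}}

We work with a concave substitute for $\rho$. For $u>0$ let
\[
f=f(X;z,\eta,u)=\log\det(1+u\eta^2HK).
\]
Subscripts on $f$ denote partial derivatives.

\begin{lemma}\label{basic}
We have $(1-u/\eta^2)\rho\le f/u\le\rho$, and
\[
0\le uf_u\le f,\qquad|f_\eta|\le2f/\eta,\qquad\|\nabla f\|^2\le4f/\eta^2 .
\]
In particular, $f/u$ is nonincreasing in $u$.
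\end{lemma}

\begin{proof}
Let $A=\eta^2H^{1/2}KH^{1/2}$. Then $0\le A\le\eta^{-2}$, $\tr A=\rho$ and $f=\tr\log(1+uA)$. This gives the first assertion.

Put $B=uA(1+uA)^{-1}$, and define $B'$ in the same way with $H$ and $K$ exchanged. The two matrices have the same eigenvalues, and $\|B\|^2\le\tr B=uf_u\le f$. Differentiation gives
\begin{align*}
\eta f_\eta&=\tr\big(B(1-2\eta^2H)\big)+\tr\big(B'(1-2\eta^2K)\big),\\
\nabla f&=-H^{1/2}BH^{1/2}Y-YK^{1/2}B'K^{1/2}.
\end{align*}
The matrices $1-2\eta^2H$, $\eta H^{1/2}$ and $H^{1/2}Y$ have operator norm at most $1$, as do $1-2\eta^2K$, $\eta K^{1/2}$ and $YK^{1/2}$. The remaining bounds follow.
\end{proof}

\begin{lemma}\label{key}
For every $X$, $z$, $\eta$ and $u$,
\[
\Delta f\ge vf_\eta-\frac{f^2}{2\eta^2}.
\]
\end{lemma}

\begin{proof}
Let $r=\sqrt u$, and consider the $2N\times2N$ matrix
\[
\mathbf Y=\begin{pmatrix}Y&r\\0&Y\end{pmatrix}.
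\]
Define $\mathbf H,\mathbf K,\mathbf L$ from $\mathbf Y$ as $H,K,L$ were defined from $Y$. The upper left block of $\mathbf Y^*\mathbf Y+\eta^2$ is $K^{-1}$. Its Schur complement is $K^{-1}+u(1-YKY^*)=K^{-1}+u\eta^2H$. Therefore
\[
\mathbf L=2L+f .
\]
Let $\mathsf h$ and $\mathsf k$ be the Hermitian $2\times2$ matrices of block traces, $\mathsf h_{ab}=\eta\tr\mathbf H_{ab}$ and $\mathsf k_{ab}=\eta\tr\mathbf K_{ab}$. Apply \eqref{levi} to $\mathbf Y$ with $E=\mathrm{diag}(E_{ij},E_{ij})$, where the $E_{ij}$ are the matrix units, and sum over $i,j$. This gives
\begin{equation}\label{polar}
\Delta\mathbf L=\tr(\mathsf{hk})
=\tfrac14\tr\big((\mathsf h+\mathsf k)^2\big)-\tfrac14\tr\big((\mathsf h-\mathsf k)^2\big).
\end{equation}
Since $\tr(\mathsf h+\mathsf k)=\partial_\eta\mathbf L=4v+f_\eta$, the first term is at least $\frac18(4v+f_\eta)^2\ge2v^2+vf_\eta$.

To compute the second term, let $2\times2$ matrices act on $\C^{2N}$ by blocks, and let $e_{ab}$ be the $2\times2$ matrix units. We have $\eta^2\mathbf H=1-\mathbf{YKY}^*$ and $\eta^2\mathbf K=1-\mathbf{KY}^*\mathbf Y$. So, for any $2\times2$ matrix $\mathsf m$,
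\[
\eta\tr\big(\mathsf m(\mathsf h-\mathsf k)\big)
=\tr\big(\mathbf{KY}^*[\mathbf Y,\mathsf m]\big)
=r\tr\big(\mathbf{KY}^*[e_{12},\mathsf m]\big).
\]
The choices $\mathsf m=1$ and $\mathsf m=e_{12}$ show that $\mathsf h-\mathsf k$ is traceless and diagonal. For $\mathsf m=e_{22}$ the left side is real, and we find
\[
\eta(\mathsf h-\mathsf k)_{22}=r\re\tr(\mathbf{KY}^*e_{12})
=\tfrac r2\,\partial_r\mathbf L=uf_u .
\]
Thus $\frac14\tr((\mathsf h-\mathsf k)^2)=(uf_u)^2/(2\eta^2)\le f^2/(2\eta^2)$. Subtracting $2\Delta L=2v^2$ from \eqref{polar} completes the proof.
\end{proof}

We can now prove the claim. Let $\eta=\ell/\sqrt N$ and $v_*=v_*(z,\eta)$. For $s\ge0$ put
\[
z_s=e^{s/2}z,\qquad v_s=e^{-s/2}v_*,\qquad\eta_s=e^{s/2}(v_*+\eta)-v_s .
\]
Substitution in $\Psi$ shows that $v_s=v_*(z_s,\eta_s)$. By \eqref{vstar},
\begin{equation}\label{speed}
\dot\eta_s=\tfrac12\eta_s+v_s\ge c\sqrt N .
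\end{equation}
Let $s_1$ be the time at which $\eta_s=\eps\sqrt N$. Then $s_1\le C\eps$. For $s\le s_1$, Lemmas \ref{law} and \ref{macro} therefore apply at $z_s$, with $\kappa/2$ in place of $\kappa$. Define
\[
\ell_s=\eta_s\sqrt N,\qquad u_s=\Lambda^{1/3}\ell_s^{2/3}\ge1,\qquad
F_s=\frac{f(X;z_s,\eta_s,u_s)}{u_s},\qquad\Phi_s=1-e^{-F_s}.
\]

The function $f$ is unchanged when $(X,z,\eta,u)$ is replaced by $(aX,az,a\eta,a^2u)$, $a>0$. Euler's identity gives
\[
\cL f=\Delta f+\re(zf_z)+\tfrac12\eta f_\eta+uf_u .
\]
So the derivative of $f$ along $(z_s,\eta_s)$, at fixed $u$, equals $\cL f-\Delta f-uf_u+v_sf_\eta$. Increasing $u$ can only decrease $f/u$. Lemmas \ref{basic} and \ref{key} now give
\[
\partial_sF_s\le\cL F_s+\frac{u_sF_s^2}{2\eta_s^2}+\frac{2|v-v_s|F_s}{\eta_s},
\qquad\|\nabla F_s\|^2\le\frac{4F_s}{u_s\eta_s^2},
\]
where $v=v(z_s,\eta_s)$. Since $\cL\Phi_s=e^{-F_s}(\cL F_s-\|\nabla F_s\|^2)$ and $u_s\ge1$, it follows that
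\[
\partial_s\Phi_s\le\cL\Phi_s+\frac{Cu_s}{\eta_s^2}+\frac{C|v-v_s|}{\eta_s},
\qquad\|\nabla\Phi_s\|^2\le\frac C{u_s\eta_s^2}.
\]
Take expectations, using \eqref{ibp} for the first term and Lemma \ref{law} for the last:
\[
\frac d{ds}\E_\psi\Phi_s\le\frac{CN}{\ell_s}
\Big(\sqrt{\frac\Lambda{u_s}}+\frac{u_s}{\ell_s}+\sqrt{\frac\Lambda{\ell_s}}\,\Big)
\le\frac{CN}{\ell_s}\Big(\frac\Lambda{\ell_s}\Big)^{1/3}.
\]
By \eqref{speed} we have $N\,ds\le C\,d\ell_s$. Integration yields
\[
\E_\psi\Phi_0\ge\E_\psi\Phi_{s_1}-C(\Lambda/\ell)^{1/3}.
\]

At $s=s_1$ we have $u_s/\eta_s^2\le\eps^{14/3}$. Lemmas \ref{macro} and \ref{basic} give $\E_\psi|F_{s_1}-1|\le C\eps$, so $\E_\psi\Phi_{s_1}\ge1-e^{-1}-C\eps$. On the other hand, concavity of $1-e^{-x}$ and the bound $F_0\le\rho(z,\eta)$ give
\[
\Phi_0\le1-e^{-1}+e^{-1}\big(\rho(z,\eta)-1\big).
\]
These three estimates prove Claim \ref{claim}. \qed

\section{Proofs of the estimates for the Hermitized determinant}\label{sec5}

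Let $b$ be a smooth real function on $[0,\infty)$, and consider the field
\[
V_b=b(v)\big((v+\eta)YK-z\eta K\big).
\]
When we compute $\re\delta V_b$ from \eqref{div}, the terms containing $g$ cancel. The terms from differentiating the coefficients are controlled by $\|\nabla v\|=\|\eta YK^2\|\le\eta^{-1}\sqrt{v/\eta}$. We obtain
\begin{equation}\label{Vb}
\begin{gathered}
\big|\re\delta V_b-b(v)(v+\eta)(N-\Psi(v))\big|
\le\big(|b(v)|+(v+\eta+|z|)|b'(v)|\big)\frac v{\eta^2},\\
\|V_b\|^2\le b(v)^2(v+\eta+|z|)^2\,\frac v\eta .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma \ref{small}]
Put $y=v/\sqrt N$. If $\ell\ge N$, then $y\le1$.

If $\Lambda\le\ell\le N$, use \eqref{ibp} and \eqref{Vb} with $b=1$. Since $(v+\eta)\Psi(v)\ge v^3$, division by $N^{3/2}$ gives
\[
\E_\psi y^3\le1+(1+\ell^{-2})\,\E_\psi y
+C\sqrt{\Lambda/\ell}\,\big(\E_\psi(1+y)^3\big)^{1/2}.
\]
Hence $\E_\psi y^3\le C$.

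If $\ell<\min(\Lambda,N)$, use the field \eqref{diff} with $\eta'=\min(\Lambda,N)/\sqrt N$. By the preceding cases, $\E_\psi(v'^2+\eta'v')\le CN$ and $\E_\psi\eta'v'\le C\Lambda$. So \eqref{ibp} gives
\[
\E_\psi v^2\le CN+C\big(N\Lambda\,\E_\psi v/\eta\big)^{1/2}.
\]
Thus $\E_\psi y^2\le C+C\sqrt{\Lambda/\ell}\,(\E_\psi y^2)^{1/4}$, which proves the first assertion. The second follows by integrating $\partial_\eta L=2v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{law}]
Write
\[
\sigma=v_*+\eta,\qquad q=\frac v{v_*},\qquad
\omega(\eta)=\frac\Lambda{\eta(\eta+\sqrt N)}\le1,
\]
and take $b(v)=(v-v_*)/(v+\sigma)$. The second summand of $\Psi$ is nondecreasing, so $b(v)(\Psi(v)-N)\ge(v-v_*)^2$. Also $|b|\le1$, $|b'|\le2/(v+\sigma)$ and $|z|\le C\sigma$. The error in \eqref{Vb} is therefore at most $Cv/\eta^2$. As $v/(v+\eta)\le\min(1,N/\eta^2)\le4N/\sigma^2$, we have
\[
\|V_b\|^2\le\frac{CN}{\eta\sigma^2}\,(v+\eta)(v-v_*)^2 .
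\]
Let $M=\E_\psi(v+\eta)(v-v_*)^2$. By \eqref{ibp},
\[
M\le C\Big(\frac{N^2\Lambda M}{\eta\sigma^2}\Big)^{1/2}+\frac{C\,\E_\psi v}{\eta^2},
\qquad\text{so}\qquad
M\le\frac{CN^2\Lambda}{\eta\sigma^2}+\frac{C\,\E_\psi v}{\eta^2}.
\]
Set $M'=\E_\psi(q-1)^2\min(q,1)$, so that $M'\le M/(\sigma v_*^2)$. Using \eqref{vstar} and $1/(N\eta^2)\le2\omega(\eta)$, we get $M'\le C\omega(\eta)(1+\E_\psi q)$. Since $\E_\psi q\le1+\sqrt{M'}$, this gives
\begin{equation}\label{weighted}
M'\le C\omega(\eta).
\end{equation}

It remains to bound the probability that $q<\frac12$. Fix $X$ and $z$, and vary $\eta$. Then $q\to1$ as $\eta\to\infty$. We have $|\eta\,\partial_\eta\log v|\le1$. The same holds for $v_*$, because $|\eta\,\partial_\eta\Psi|\le v\,\partial_v\Psi$. If $q(\eta)<\frac12$, then $q$ must cross $[\frac12,\frac34]$ at larger values of $\eta$, and the crossing has logarithmic length at least $\frac12\log\frac32$. By \eqref{weighted},
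\[
\E_\psi\mathbf 1_{\{q(\eta)<1/2\}}
\le C\int_\eta^\infty\E_\psi\mathbf 1_{\{1/2\le q(t)\le3/4\}}\frac{dt}t
\le C\int_\eta^\infty\omega(t)\frac{dt}t\le C\omega(\eta).
\]
Together with \eqref{weighted}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{macro}]
We work in the region $|z|\le(1-\kappa/2)\sqrt N$, with $\eta=\eps\sqrt N$. Let
\[
L_*=N\log\big(|z|^2+(v_*+\eta)^2\big)-v_*^2 .
\]
The equation $\Psi(v_*)=N$ says that this expression is stationary in $v_*$. Hence
\[
\partial_\eta L_*=2v_*,\qquad\partial_{\bar z}L_*=z-\frac{z\eta}{v_*+\eta}.
\]
Divide $z$, $\eta$ and $v_*$ by $\sqrt N$. The rescaled $v_*$ does not depend on $N$. By the implicit function theorem it is smooth and positive for $|z|\le1-\kappa/2$ and $0\le\eta\le1$. In the original variables, it follows that $\partial_z\partial_{\bar z}L_*=1+O(\eps)$, and that the third derivatives of $L_*$ in $z,\bar z$ are $O(N^{-1/2})$.

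The third derivatives of $L$ are $O(N/\eta^3)=O(\eps^{-3}N^{-1/2})$. Indeed,
\[
L=\log\left|\det\left(\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}-i\eta\right)\right|,
\]
and the resolvent of this Hermitian matrix at $i\eta$ has norm at most $1/\eta$.

Both $L$ and $L_*$ equal $2N\log\eta+o(1)$ as $\eta\to\infty$. Lemma \ref{law} and \eqref{vstar} therefore give
\[
\E_\psi|L-L_*|\le C\int_\eta^\infty\frac N{t+\sqrt N}
\Big(\frac\Lambda{t(t+\sqrt N)}\Big)^{1/2}dt\le C\sqrt{\Lambda N}\le C\eps^9N .
\]
Put $a=\eps^4\sqrt N$ and $U=L-L_*$. For $|z|\le(1-\kappa)\sqrt N$, Taylor's formula gives
\[
\partial_z\partial_{\bar z}U(z)=a^{-2}\Big(\oint_{z,a}U-U(z)\Big)
+O\big(a\eps^{-3}N^{-1/2}\big).
\]
Both terms have expected absolute value $O(\eps)$, so $\E_\psi|\rho-1|\le C\eps$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} K. Adhikari and N. K. Reddy, Hole probabilities for finite and infinite Ginibre ensembles, arXiv:1604.08363.
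\bibitem{BM} M. Banna and T. Mai, H\"older continuity of cumulative distribution functions for noncommutative polynomials under finite free Fisher information, arXiv:1809.11153.
\bibitem{BCH} P. Bourgade, G. Cipolloni and J. Huang, Fluctuations for non-Hermitian dynamics, arXiv:2409.02902.
\bibitem{BD} P. Bourgade and G. Dubach, The distribution of overlaps between eigenvectors of Ginibre matrices, \emph{Probab. Theory Related Fields} 177 (2020).
\bibitem{BYY} P. Bourgade, H.-T. Yau and J. Yin, Local circular law for random matrices, arXiv:1206.1449.
\bibitem{Ch} C. Charlier, Hole probabilities and balayage of measures for planar Coulomb gases, arXiv:2311.15285.
\bibitem{CES} G. Cipolloni, L. Erd\H os and D. Schr\"oder, Mesoscopic central limit theorem for non-Hermitian random matrices, arXiv:2210.12060.
\bibitem{DHK} B. Driver, B. Hall and T. Kemp, The Brown measure of the free multiplicative Brownian motion, \emph{Probab. Theory Related Fields} 184 (2022).
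\bibitem{ESY} L. Erd\H os, B. Schlein and H.-T. Yau, Universality of random matrices and local relaxation flow, \emph{Invent. Math.} 185 (2011).
\bibitem{FL} M. Fenzl and G. Lambert, Precise deviations for disk counting statistics of invariant determinantal processes, arXiv:2003.07776.
\bibitem{Fo} P. J. Forrester, Some statistical properties of the eigenvalues of complex random matrices, \emph{Phys. Lett. A} 169 (1992).
\bibitem{Fy} Y. V. Fyodorov, On statistics of bi-orthogonal eigenvectors in real and complex Ginibre ensembles: combining partial Schur decomposition with supersymmetry, \emph{Comm. Math. Phys.} 363 (2018).
\bibitem{Gi} V. L. Girko, The circular law, \emph{Teor. Veroyatnost. i Primenen.} 29 (1984).
\bibitem{Ho} J. B. Hough, Large deviations for the zero set of an analytic function with diffusing coefficients, arXiv:math/0510237.
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, Amer. Math. Soc., 2009.
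\bibitem{JLM} B. Jancovici, J. L. Lebowitz and G. Manificat, Large charge fluctuations in classical Coulomb systems, \emph{J. Stat. Phys.} 72 (1993).
\bibitem{Th} E. Thoma, Overcrowding and separation estimates for the Coulomb gas, \emph{Comm. Pure Appl. Math.} 77 (2024).
\bibitem{Vo} D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory I, \emph{Comm. Math. Phys.} 155 (1993).
\end{thebibliography}
\end{document}
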